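\documentclass[twocolumn,amsmath,amssymb]{revtex4}
\usepackage{bm}
\usepackage{slashed}
\newcommand{\eV}{\,\mathrm{eV}}

\begin{document}

\title{Limits on Quark-Antiquark Mass Differences from the\\
Electroweak Anomaly and Spin Precession}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that weak interactions turn a quark-antiquark mass difference
$\delta m_q$ into a spin-dependent energy of nucleons and electrons.
Suppose that such differences, defined in the rest frame of the microwave
background, are the only Lorentz violation at a scale near $10$\,TeV.
Existing data then give $|\delta m_q|<2\times10^{-16}\eV$ for every flavor,
provided the flavors do not cancel in their sum. This is four orders of
magnitude below the best kaon limit, and it covers the flavor-universal case,
to which meson oscillations are blind. With arbitrary cancellations among
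$\delta m_d$, $\delta m_s$ and $\delta m_b$, all six differences remain below
$10^{-12}\eV$.
\end{abstract}

\maketitle

CPT symmetry requires the difference $\delta m_q=m_q-m_{\bar q}$ to vanish for
each quark flavor. Fromerth and Rafelski~\cite{FR} noted that a value near
$1\eV$ would already affect the description of the early Universe at
hadronization. From the $K_L$--$K_S$ splitting they obtained
\[
|\delta m_s-\delta m_d|\ll10^{-3}\eV .
\]
To bound a single flavor they had to assume that $\delta m_s$ and $\delta m_d$
are uncorrelated. Every neutral-meson limit has this weakness, because a mass
difference common to all quarks cancels between the quark and the antiquark of
a meson.

In this paper we lower the limit on single flavors to $2\times10^{-16}\eV$,
include the fully correlated case, and derive a further limit that needs no
assumption about correlations. We then apply the result to hydrogen and
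antihydrogen.

The kaon data now give much more than was extracted in Ref.~\cite{FR}. The
Bell-Steinberger relation yields $|m_{K^0}-m_{\bar K^0}|<4\times10^{-10}\eV$
\cite{PDG}. In field theory the effect grows with the kaon
boost~\cite{Kostelecky98}, and high-energy data lead to the strongest limit
known to us~\cite{Kostelecky98,KvK}. In our notation it reads
\begin{equation}
|\delta m_s-\delta m_d|\lesssim5\times10^{-12}\eV .
\label{kaon}
\end{equation}
Limits from $D$ and $B$ mesons~\cite{KvK,LHCb} are weaker by several orders of
magnitude, and the direct limit for the top quark is a few tenths of a
GeV~\cite{Belyaev}. Proton-antiproton comparisons~\cite{BASE} reach about
$10^{-2}\eV$ and have been interpreted in terms of quarks in Ref.~\cite{Cheng}.

In local field theory, CPT violation entails Lorentz
violation~\cite{Greenberg}. The operator of lowest dimension that splits the
rest energies of a quark and an antiquark, independently of spin, is the
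vector term $a_\mu\bar q\gamma^\mu q$ of the Standard-Model
Extension~\cite{CK}. Classically a universal $a_\mu$ can be absorbed in the
phase of the quark fields. Such coefficients are therefore usually regarded as
observable only in flavor-changing or gravitational experiments~\cite{KvK}.
Our starting point is that this phase rotation is anomalous~\cite{tHooft}.

Several ingredients of the argument are known. An anomalous current is
renormalized at two loops~\cite{Adler}, and in QED a Chern-Simons term induces
an axial fermion term~\cite{KLP}. The electroweak anomalous dimensions that we
need were computed for axion-like particles~\cite{Bauer1,Bauer2,Chala}, and our
universal case has the couplings of the photophobic axion~\cite{Craig}.
Mocioiu and Pospelov~\cite{MP} used weak loops to carry CPT violation from
neutrinos to the electron spin. Carroll and Shu~\cite{CS} studied vector
backgrounds as a source of baryon number and applied spin limits to direct
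axial couplings. What is new here is the resulting limit on quark mass
differences, including the separation of all flavors.

We first state the hypothesis. Let $w^\mu$ be the four-velocity of the frame in
which the mass differences are isotropic. As the cosmological motivation
suggests, we take this to be the rest frame of the microwave background. We add
to the standard model
\begin{equation}
\delta\mathcal L=-\tfrac12w_\mu\left[\bar{\bm d}\gamma^\mu\Delta\,\bm d
+\bar{\bm u}\gamma^\mu V\Delta V^\dagger\bm u\right],
\label{L}
\end{equation}
where $\bm d=(d,s,b)$, $\bm u=(u,c,t)$, $V$ is the CKM matrix and $\Delta$ is
Hermitian. Gauge invariance relates the two left-handed matrices as shown. The
right-handed matrices equal the left-handed ones, so that no spin dependence is
put in by hand.

The diagonal entries in Eq.~(\ref{L}) shift the rest energies of quarks and
antiquarks to $m_q\pm\delta m_q/2$. The hypothesis of Ref.~\cite{FR}, extended
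to three generations, is
\begin{equation}
\Delta=\mathrm{diag}(\delta m_d,\delta m_s,\delta m_b).
\label{diag}
\end{equation}
It implies
\begin{equation}
\delta m_\alpha=\sum_{i=d,s,b}|V_{\alpha i}|^2\,\delta m_i,\qquad\alpha=u,c,t .
\label{up}
\end{equation}
Since QCD conserves each flavor number,
$m_{K^0}-m_{\bar K^0}=\delta m_d-\delta m_s$ with no hadronic factor.

The statement that only mass differences are present must refer to a
renormalization scale. We assume that Eq.~(\ref{L}), built from gauge-invariant
currents, is the only Lorentz-violating term at a scale $\Lambda$. For numbers
we use $\Lambda=4\pi$\,TeV and the $\overline{\rm MS}$ scheme of
Refs.~\cite{Bauer1,Bauer2}. At leading order both effects found below grow with
$\ln\Lambda$, so a higher scale increases the signals.

Below $\Lambda$, loops generate axial terms
$b_f\,w_\mu\bar f\gamma^\mu\gamma_5f$. In a laboratory moving with velocity
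$\bm\beta$ through the preferred frame, these give the energy
\begin{equation}
H=-b_f\,\bm\beta\cdot\bm\sigma .
\label{H}
\end{equation}
We compute $b_f$ to first order in $\Delta$. One contribution measures the
flavor sum
\begin{equation}
T=\mathrm{Tr}\,\Delta=\delta m_d+\delta m_s+\delta m_b ,
\end{equation}
and a second measures the flavor differences.

To obtain the first, consider an axion-like field coupled only through
$(\partial_\mu a/f_a)\sum_F\bar F\gamma^\mu c_FF$, where $F=Q,u,d,L,e$ runs over
the chiral multiplets. To first order in the couplings, $a$ is an external
field. Equation~(\ref{L}) is the special case
$\partial_\mu a/f_a=-w_\mu$, with $c_Q=c_u=c_d=\Delta/2$ in a suitable weak basis
and $c_L=c_e=0$. The results of Ref.~\cite{Bauer1} thus apply without change.
The right-handed minus left-handed coupling of that paper is $c_{ff}=-2b_f$.
Its anomaly coefficients [Eq.~(20) there] become
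\begin{align}
\tilde c_{GG}&=\tfrac12\mathrm{Tr}(c_u+c_d-2c_Q)=0,\nonumber\\
\tilde c_{WW}&=-\tfrac12\mathrm{Tr}(3c_Q+c_L)=-\tfrac34T,\label{anom}\\
\tilde c_{BB}&=\mathrm{Tr}\left(\tfrac43c_u+\tfrac13c_d-\tfrac16c_Q
+c_e-\tfrac12c_L\right)=\tfrac34T .\nonumber
\end{align}
The photon coefficient $\tilde c_{WW}+\tilde c_{BB}$ vanishes, so cosmic
birefringence does not constrain $T$.

The electroweak gauge terms in the evolution equations [Eq.~(18) of
Ref.~\cite{Bauer1}] are
\[
\frac{dc_{ff}}{d\ln\mu}=\frac{9\alpha_2^2}{16\pi^2}\,\tilde c_{WW}
+\frac{3\alpha_1^2}{4\pi^2}\,Y_f\,\tilde c_{BB}.
\]
Here $Y_f=17/36,\ 5/36,\ 5/4$ is the sum of the squared left- and right-handed
hypercharges for $f=u,d,e$. Inserting Eq.~(\ref{anom}) gives
\begin{equation}
\frac{db_f}{d\ln\mu}=\frac{9\,T}{128\pi^2}
\left(3\alpha_2^2-4Y_f\alpha_1^2\right).
\label{rge}
\end{equation}
No mixing angle or fermion mass suppresses this term. We write the solution as
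$b_f=-\lambda_fT$. With $\alpha_2=0.032$, $\alpha_1=0.0105$ and
$\ln(\Lambda/m_t)=4.35$, the leading logarithm gives
$\lambda_{u,d,e}\simeq(8.9,\,9.3,\,7.8)\times10^{-5}$.

The solution including top-Yukawa feedback and weak-scale matching is given in
Ref.~\cite{Bauer1} and in Sec.~2.3 of Ref.~\cite{Bauer2}. For vanishing
$c_{ff}(\Lambda)$ and $\tilde c_{GG}(\Lambda)$ it is
$c_{ff}(m_t)=-10^{-3}(k_W\tilde c_{WW}+k_B\tilde c_{BB})$, apart from
CKM-suppressed terms that we compute below. The pair $(k_W,k_B)$ is
$(0.19,0.02)$ for $u$, $(0.22,0.005)$ for $d$ and $s$, and $(0.22,0.05)$ for $e$.
Hence $\lambda_f=\frac38(k_W-k_B)\times10^{-3}$, or
\begin{equation}
\lambda_{u,d,e}(m_t)=(6.4,\,8.1,\,6.4)\times10^{-5},
\end{equation}
and $\lambda_s=\lambda_d$. Between $m_t$ and $2$\,GeV the QCD equation
$db_q/d\ln\mu=(\alpha_s/\pi)^2\sum_{q'}b_{q'}$ lowers each quark coefficient by
$0.5\times10^{-5}$. To allow for rounding and higher orders we use only the
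following ranges at $2$\,GeV, in units of $10^{-5}$:
\begin{equation}
5\le\lambda_u\le7,\quad 1\le\lambda_d-\lambda_u\le2.3,\quad
5.5\le\lambda_e\le7.5 .
\label{lam}
\end{equation}

The second contribution comes from the one-loop self-energy of a down-type
quark $i$. We keep the top mass, neglect the other quark masses, and use
Feynman gauge. Measure the momenta along the quark line from
$\delta m_i\,w/2$. The insertion is then $B\slashed w$, with
$B=(\Delta-\delta m_i)/2$ and $B|i\rangle=0$. Exchange of neutral bosons
therefore gives nothing. The $Z$ tadpole also vanishes, since a closed loop
feels only diagonal vector terms, which amount to a shift of its momentum.

Let $P$ project on the top flavor, and let $S_t=(\slashed k-m_t)^{-1}$ and
$S_0=\slashed k^{-1}$. The up-type propagator is $S_U=S_0+P(S_t-S_0)$. Because
$B|i\rangle=0$, the $W$ loop contains
\begin{align}
\langle i|S_UB\slashed wS_U|i\rangle&=z_i\,(S_t-S_0)\slashed w(S_t-S_0),\\
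z_i=\langle i|PBP|i\rangle&=\tfrac12|V_{ti}|^2(\delta m_t-\delta m_i).\nonumber
\end{align}
After averaging over the directions of $k$, the part of
$(S_t-S_0)\slashed w(S_t-S_0)$ that survives between left-handed vertices is
\[
\frac{m_t^2\,\slashed w}{(k^2-m_t^2)^2}\left(1-\frac{m_t^2}{2k^2}\right).
\]
The charged Goldstone boson couples through $y_tP$, so its loop contains
$z_iS_t\slashed wS_t$.

Using $g^2m_t^2=2y_t^2M_W^2$ and rotating to Euclidean momenta, we find that the
two graphs add $z_iy_t^2(J_W+J_G)/16\pi^2$ to the coefficient of
$-\bar d_{iL}\slashed wd_{iL}$. In $n$ dimensions, with $x=m_t^2/M_W^2$,
\begin{align}
J_W&=\int_0^\infty\!\frac{(2s+x)\,ds}{(s+x)^2(s+1)}=1+(2-x)I,\nonumber\\
J_G&=16\pi^2\!\int\!\frac{d^nk}{(2\pi)^n}
\frac{(1-2/n)k^2+m_t^2}{(k^2+m_t^2)^2(k^2+M_W^2)}\nonumber\\
&=\ln\frac{\Lambda}{m_t}-\frac14+\left(x-\frac12\right)I,\\
I&=\int_0^\infty\!\frac{s\,ds}{(s+x)^2(s+1)}
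=\frac{x-1-\ln x}{(x-1)^2},\nonumber
\end{align}
where $J_G$ is subtracted at $\mu=\Lambda$. The right-handed coefficient is
unchanged, so $b_i$ receives half of this shift. For $x=4.1$,
\begin{equation}
J=J_W+J_G=\ln\frac{\Lambda}{m_t}+\frac34+\frac32I=5.36 .
\end{equation}
As a check, the logarithm agrees with the Yukawa terms in Eq.~(18) of
Ref.~\cite{Bauer1}.

Define $D=\delta m_d-\delta m_t$ and $S=\delta m_s-\delta m_t$. The two
contributions together are
\begin{align}
b_e&=-\lambda_eT, & b_d&=-\lambda_dT-K_dD,\nonumber\\
b_u&=-\lambda_uT, & b_s&=-\lambda_dT-K_sS,
\label{master}
\end{align}
with $K_i=y_t^2J|V_{ti}|^2/64\pi^2$. We take $|V_{td}|=0.0086(2)$ and
$|V_{ts}|=0.0411(8)$~\cite{PDG}. We vary $y_t$ between its values $0.76$ at
$\Lambda$ and $0.94$ at $m_t$, and obtain
\begin{equation}
K_d=(3.4\text{--}5.8)\times10^{-7},\quad
K_s=(0.8\text{--}1.3)\times10^{-5}.
\label{K}
\end{equation}

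The nucleon couplings follow from the axial charges $g_q$ of the proton. With
$g_0=g_u+g_d$ and $g_A=g_u-g_d$,
\begin{align}
b_n&=g_0b_u+g_sb_s+g_u(b_d-b_u),\nonumber\\
b_p&=g_0b_u+g_sb_s+g_d(b_d-b_u).
\label{nucleon}
\end{align}
The lattice averages at $2$\,GeV are $(g_u,g_d,g_s)=(0.777,-0.438,-0.053)$ for
$2+1+1$ flavors and $(0.847,-0.407,-0.035)$ for $2+1$ flavors~\cite{FLAG}. We
cover both by allowing
\begin{gather}
1.2\le g_A\le1.3,\qquad 0.28\le g_0\le0.50,\nonumber\\
-0.065\le g_s\le-0.025 .
\label{g}
\end{gather}

Three experiments constrain Eq.~(\ref{H}). The spin pendulum of Heckel
{\it et al.}~\cite{Heckel} tested this interaction for electrons in the
microwave-background frame. Doubling its $1\sigma$ limit gives
\begin{equation}
|b_e|<2.4\times10^{-19}\eV .
\label{be}
\end{equation}
The K--$^3$He comagnetometer~\cite{Brown} measures
$b_{\rm He}=b_n-0.062\,b_p$. The $^3$He--$^{129}$Xe
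comagnetometer~\cite{Allmendinger} measures a second combination $b_{\rm Xe}$,
specified below. Their results for the equatorial components $(X,Y)$ are
\begin{align*}
b_{\rm He}\bm\beta_\perp&=(0.1\pm1.6,\ 2.5\pm1.6)\times10^{-24}\eV,\\
b_{\rm Xe}\bm\beta_\perp&=(0.41\pm0.47,\ 0.29\pm0.62)\times10^{-24}\eV .
\end{align*}
The Sun has $\bm\beta_\perp=1.22\times10^{-3}\,(-0.978,\,0.208)$~\cite{Heckel}.
Along this direction the two results are $0.42\pm1.6$ and $-0.34\pm0.48$ in units
of $10^{-24}\eV$, taking the $X$ and $Y$ errors as independent. The velocity of
the Earth along the same direction is at least $1.12\times10^{-3}$. Adding
$1.96$ standard deviations to the magnitude of each central value, we find
\begin{equation}
|b_{\rm He}|<3.2\times10^{-21}\eV,\quad|b_{\rm Xe}|<1.2\times10^{-21}\eV .
\label{bHe}
\end{equation}

The first limit needs only $b_{\rm He}$. By Eqs.~(\ref{master}) and
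(\ref{nucleon}), the coefficient of $-T$ in $b_{\rm He}$ is
\[
0.938\,(g_0\lambda_u+g_s\lambda_d)+(g_u-0.062\,g_d)(\lambda_d-\lambda_u).
\]
Its central value is $2.9\times10^{-5}$. Its minimum over the ranges (\ref{lam})
and (\ref{g}) is $1.72\times10^{-5}$, reached when each parameter is at its lower
end.

Suppose that $\delta m_d$, $\delta m_s$ and $\delta m_b$ do not cancel in $T$,
meaning that those which are nonzero have the same sign. By Eq.~(\ref{up}) all
six $\delta m_q$ then lie between $0$ and $T$, so $|D|,|S|\le|T|$. The $K_i$ terms
lower the minimum by at most
$0.938\times0.065\,K_s+0.77\,K_d\simeq0.12\times10^{-5}$. Therefore
$|b_{\rm He}|\ge1.6\times10^{-5}\,|T|$, and at 95\% confidence
\begin{equation}
|\delta m_q|\le|T|<2\times10^{-16}\eV\quad\text{for all six flavors.}
\label{main}
\end{equation}
This includes a single nonzero entry in Eq.~(\ref{diag}), which is the sense in
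which kaons bound uncorrelated flavors. It also includes entries proportional
to the quark masses. If all flavors share one value $\delta m$, the case that
Ref.~\cite{FR} had to exclude, then $T=3\,\delta m$ and
\begin{equation}
|\delta m|<7\times10^{-17}\eV .
\label{univ}
\end{equation}

We now let the three entries in Eq.~(\ref{diag}) be arbitrary and use all three
experiments. The electron fixes the sum with no hadronic input:
\begin{equation}
|T|=|b_e|/\lambda_e<4.4\times10^{-15}\eV .
\label{Te}
\end{equation}

The two comagnetometers separate $b_n$ from $b_p$. Following Stadnik and
Flambaum~\cite{SF}, we write $0.877\,b_{\rm Xe}=\xi_nb_n+\xi_pb_p$, with
$\xi_n=2.754\,s_n-0.435$ and $\xi_p=2.754\,s_p+0.027$. Here $2.754$ is the ratio of
the gyromagnetic ratios, and $0.877$ is the single-particle value of $\xi_n$
assumed in Ref.~\cite{Allmendinger}. The neutron and proton spin contents are
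$(0.435,-0.027)$ for $^3$He~\cite{Brown} and $(s_n,s_p)$ for $^{129}$Xe. Solving
for the proton gives
\[
b_p=\frac{0.877\,b_{\rm Xe}-\xi_nb_{\rm He}}{\xi_p+0.062\,\xi_n}.
\]
The three corrected shell-model results in Ref.~\cite{SF} are
$(s_n,s_p)=(0.337,0.050)$, $(0.308,0.005)$ and $(0.256,0.015)$. The second is the
least favorable and gives $|b_p|\le13.3\,|b_{\rm Xe}|+6.3\,|b_{\rm He}|$.

The K--$^3$He signal also contains $b_e$, with the small weight
$\mu_{\rm He}/(0.87\mu_B)\simeq1.3\times10^{-3}$ in magnitude. This was negligible
in Eq.~(\ref{main}), but here it relaxes the bound on $|b_{\rm He}|$ to
$3.6\times10^{-21}\eV$. We obtain
\begin{equation}
|b_p|<4\times10^{-20}\eV,\qquad|b_n|<7\times10^{-21}\eV .
\label{np}
\end{equation}

Equations~(\ref{master}) and (\ref{nucleon}) can be inverted:
\begin{align}
-K_dD&=\frac{b_n-b_p}{g_A}+(\lambda_d-\lambda_u)T,\nonumber\\
-g_sK_sS&=\frac{g_ub_p-g_db_n}{g_A}+(g_0\lambda_u+g_s\lambda_d)T .
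\label{invert}
\end{align}
Within our ranges, $g_u/g_A\le0.71$, $|g_d|/g_A\le0.40$ and
$|g_0\lambda_u+g_s\lambda_d|\le3.3\times10^{-5}$. By Eqs.~(\ref{Te}) and
(\ref{np}), the right-hand sides are smaller in magnitude than
$1.5\times10^{-19}\eV$ and $1.8\times10^{-19}\eV$, respectively. Hence
\begin{equation}
|D|<4.5\times10^{-13}\eV,\qquad|S|<9\times10^{-13}\eV .
\label{DS}
\end{equation}

Equation~(\ref{up}) gives $\sum_i|V_{ti}|^2(\delta m_i-\delta m_t)=0$, so
$|\delta m_b-\delta m_t|<2\times10^{-15}\eV$. Up to this quantity and $T$, both
negligible here,
\begin{gather*}
\delta m_d=\tfrac13(2D-S),\qquad\delta m_s=\tfrac13(2S-D),\\
\delta m_b=\delta m_t=-\tfrac13(D+S).
\end{gather*}
None of these exceeds $7.5\times10^{-13}\eV$ in magnitude, and $\delta m_u$ and
$\delta m_c$ are weighted averages of them.

The terms omitted from Eqs.~(\ref{master}) and (\ref{nucleon}) can be estimated
as follows. The charm loop, evaluated from the same formula with $t\to c$, adds
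about $0.05\,K_d(D-S)$ to $-b_d$. Long-distance weak effects in the nucleon are
of order $G_Ff_\pi^2|V_{us}|^2(D-S)\sim10^{-8}(D-S)$. The induced $b$-quark term
acts like a shift of $g_s$ of order $(\alpha_s/\pi)^2g_0\sim0.002$. Flavor
differences reach $b_e$ only through further loops, with coefficients of order
$10^{-9}$ or less. Together these terms can raise $7.5\times10^{-13}\eV$ by about
20\%, and they do not affect Eq.~(\ref{main}) at the quoted precision.

Thus, when the three measured quantities lie within their 95\% ranges,
\begin{equation}
|\delta m_q|<1\times10^{-12}\eV\quad\text{for all six flavors,}
\label{all}
\end{equation}
whatever the correlations among the entries of Eq.~(\ref{diag}). Under the same
conditions $|\delta m_s-\delta m_d|<2\times10^{-12}\eV$, which is still below
Eq.~(\ref{kaon}). With central loop coefficients and the $2+1+1$ flavor axial
charges, this last number becomes $4\times10^{-13}\eV$.

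The choice of frame can be relaxed. For any constant $w^\mu$, the derivation of
Eq.~(\ref{main}) applies to each equatorial component. It gives
$|\delta m_q\,w^{X,Y}|<4\times10^{-19}\eV$, compared with $9.2\times10^{-13}\eV$
from sidereal variations in kaon decays~\cite{KTeV}.

The boundary condition at $\Lambda$ is essential, and Eq.~(\ref{kaon}) does not
need it. Independent axial or Chern-Simons terms could cancel the loops. To
hide a lone $\delta m_s$ as large as Eq.~(\ref{kaon}) allows, the cancellation
would have to hold to four parts in $10^5$. A Chern-Simons term with the
structure of the baryon anomaly only shifts $T$ in Eq.~(\ref{master}), and
leaves Eq.~(\ref{DS}) intact. Nonlocal models with unequal inertial masses lie
outside Eq.~(\ref{L}) and are not covered.

Reference~\cite{FR} went on to discuss a test of the electron-positron mass
difference with antihydrogen, at a relative precision of $10^{-15}$. Vector terms
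such as Eq.~(\ref{L}) shift all levels of an atom equally and drop out of its
transition frequencies~\cite{BKR}. They do contribute to the anomaly. If we
allow analogous terms for the leptons, Eq.~(\ref{anom}) shows that
\begin{equation}
T\to T+\tfrac13(\delta m_e+\delta m_\mu+\delta m_\tau).
\end{equation}
A term for the electron family alone must then satisfy
$|\delta m_e|<6\times10^{-16}\eV$, about $10^{-21}m_e$.

If the quark and lepton terms are each independent of generation, the new $T$
equals $3\,\delta m_q+\delta m_e$. This is the difference between the rest
energies of hydrogen and antihydrogen, so
\begin{equation}
|m_{\rm H}-m_{\bar{\rm H}}|<2\times10^{-16}\eV .
\end{equation}
The combination $\delta m_e=-3\,\delta m_q$ escapes this limit. It couples to the
conserved $B-L$ current, and in the absence of gravity and Majorana masses it
can be removed exactly. Some assumption about the leptons is therefore
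unavoidable in an absolute limit on $\delta m_q$.

To conclude, a quark-antiquark mass difference produces a spin-dependent energy
in ordinary matter, even when it is the same for all flavors. Under the
hypothesis of Eqs.~(\ref{L}) and (\ref{diag}), spin experiments bound every
$\delta m_q$ by $10^{-12}\eV$. If the flavors do not cancel, the bound is
$2\times10^{-16}\eV$, more than twelve orders of magnitude below that of
Ref.~\cite{FR} and four below the best kaon limit. For the strange quark it
corresponds to
\[
\left|\frac{m_s-m_{\bar s}}{m_s+m_{\bar s}}\right|\lesssim10^{-24}.
\]
A constant mass difference of this kind is far too small to matter at
hadronization, whether or not it is correlated across flavors.

\begin{thebibliography}{99}

\bibitem{FR} M.~J. Fromerth and J.~Rafelski, Limit on quark-antiquark mass
difference from the neutral kaon system, arXiv preprint (November 2002).

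\bibitem{PDG} S.~Navas {\it et al.} (Particle Data Group), Review of particle
physics, Phys. Rev. D {\bf 110}, 030001 (2024).

\bibitem{Kostelecky98} V.~A. Kosteleck\'y, Sensitivity of CPT tests with neutral
mesons, Phys. Rev. Lett. {\bf 80}, 1818 (1998).

\bibitem{KvK} V.~A. Kosteleck\'y and R.~J. Van Kooten, CPT violation and
$B$-meson oscillations, arXiv:1007.5312; see Eq.~(21) for the kaon limit.

\bibitem{LHCb} R.~Aaij {\it et al.} (LHCb), Stringent limits on CPT- and
Lorentz-invariance violation from $B_s^0$ meson decays, arXiv:2609.02475.

\bibitem{Belyaev} A.~Belyaev {\it et al.}, Probing CPT invariance with top quarks
at the LHC, arXiv:2405.12162.

\bibitem{BASE} M.~J. Borchert {\it et al.}, A 16-parts-per-trillion measurement
of the antiproton-to-proton charge-mass ratio, Nature {\bf 601}, 53 (2022).

\bibitem{Cheng} T.~Cheng, M.~Lindner, and M.~Sen, Implications of a
matter-antimatter mass asymmetry in Penning-trap experiments, Phys. Lett. B
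{\bf 844}, 138068 (2023).

\bibitem{Greenberg} O.~W. Greenberg, CPT violation implies violation of Lorentz
invariance, Phys. Rev. Lett. {\bf 89}, 231602 (2002).

\bibitem{CK} D.~Colladay and V.~A. Kosteleck\'y, Phys. Rev. D {\bf 55}, 6760
(1997); {\bf 58}, 116002 (1998).

\bibitem{tHooft} G.~'t~Hooft, Symmetry breaking through Bell-Jackiw anomalies,
Phys. Rev. Lett. {\bf 37}, 8 (1976).

\bibitem{Adler} S.~L. Adler, Axial-vector vertex in spinor electrodynamics,
Phys. Rev. {\bf 177}, 2426 (1969).

\bibitem{KLP} V.~A. Kosteleck\'y, C.~D. Lane, and A.~G.~M. Pickering, One-loop
renormalization of Lorentz-violating electrodynamics, Phys. Rev. D {\bf 65},
056006 (2002).

\bibitem{Bauer1} M.~Bauer, M.~Neubert, S.~Renner, M.~Schnubel, and A.~Thamm, The
low-energy effective theory of axions and ALPs, JHEP {\bf 04}, 063 (2021),
arXiv:2012.12272.

\bibitem{Bauer2} M.~Bauer, M.~Neubert, S.~Renner, M.~Schnubel, and A.~Thamm,
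Flavor probes of axion-like particles, JHEP {\bf 09}, 056 (2022),
arXiv:2110.10698.

\bibitem{Chala} M.~Chala, G.~Guedes, M.~Ramos, and J.~Santiago, Running in the
ALPs, Eur. Phys. J. C {\bf 81}, 181 (2021).

\bibitem{Craig} N.~Craig, A.~Hook, and S.~Kasko, The photophobic ALP, JHEP
{\bf 09}, 028 (2018).

\bibitem{MP} I.~Mocioiu and M.~Pospelov, Indirect limits on the CPT violating
background in the neutrino sector, Phys. Lett. B {\bf 534}, 114 (2002).

\bibitem{CS} S.~M. Carroll and J.~Shu, Models of baryogenesis via spontaneous
Lorentz violation, Phys. Rev. D {\bf 73}, 103515 (2006).

\bibitem{FLAG} Y.~Aoki {\it et al.}, FLAG review 2024, arXiv:2411.04268,
Sec.~10.4.1.

\bibitem{Heckel} B.~R. Heckel {\it et al.}, Preferred-frame and CP-violation
tests with polarized electrons, Phys. Rev. D {\bf 78}, 092006 (2008).

\bibitem{Brown} J.~M. Brown, S.~J. Smullin, T.~W. Kornack, and M.~V. Romalis, New
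limit on Lorentz- and CPT-violating neutron spin interactions, Phys. Rev. Lett.
{\bf 105}, 151604 (2010).

\bibitem{Allmendinger} F.~Allmendinger {\it et al.}, Phys. Rev. Lett. {\bf 112},
110801 (2014), arXiv:1312.3225.

\bibitem{SF} Y.~V. Stadnik and V.~V. Flambaum, Eur. Phys. J. C {\bf 75}, 110
(2015), arXiv:1408.2184.

\bibitem{KTeV} H.~Nguyen (KTeV), CPT results from KTeV, hep-ex/0112046.

\bibitem{BKR} R.~Bluhm, V.~A. Kosteleck\'y, and N.~Russell, CPT and Lorentz tests
in hydrogen and antihydrogen, Phys. Rev. Lett. {\bf 82}, 2254 (1999).

\end{thebibliography}

\end{document}
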